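\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint,fullpage}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

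\title[Parabolic systems with Uhlenbeck structure]{A short proof of gradient regularity for parabolic systems with Uhlenbeck structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35K40, 35B65; Secondary: 35K92.}
\keywords{parabolic $\varphi$-Laplace system, general growth, gradient H\"older continuity, weak Harnack inequality}

\begin{abstract}
We give a short proof of the theorem of Ok, Scilla and Stroffolini on the H\"older continuity of the gradient for the parabolic $\phi$-Laplace system, including its quantitative estimate. The only regularity results we quote are classical ones for linear, scalar, uniformly parabolic equations. The proof needs no modulus of continuity for $\phi''$, and the constants do not depend on the number of equations.

\medskip

\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme de Ok, Scilla et Stroffolini sur le gradient des solutions du syst\`eme parabolique associ\'e au $\phi$-laplacien. Elle repose sur la th\'eorie classique des \'equations lin\'eaires scalaires et ne demande aucun module de continuit\'e pour $\phi''$.
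\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of solutions $\bfu:\Omega_T\to\R^N$ to
\begin{equation}\label{eq:system}
\bfu_t-\div\left(\frac{\phi'(|D\bfu|)}{|D\bfu|}D\bfu\right)=0\quad\text{in }\ \Omega_T=\Omega\times(0,T).
\end{equation}
Here $\Omega$ is an open subset of $\R^n$, $n\ge2$, $D$ is the spatial gradient, and $\phi$ is an Orlicz function. The system may be degenerate, singular, or alternate between the two behaviors. Our aim is a short and complete proof that $D\bfu$ is locally H\"older continuous.

For elliptic systems with power growth this property goes back to Uhlenbeck \cite{Uhl77} and Tolksdorf \cite{Tol83}. Diening, Stroffolini and Verde \cite{DSV09} proved it for Orlicz growth under a H\"older condition on $\phi''$, and Ok \cite{Ok26} has recently removed that condition. The parabolic $p$-Laplace system was treated by DiBenedetto and Friedman \cite{DF84,DF85}; see also \cite{DiB93,BDLS22}.

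For \eqref{eq:system}, Lieberman \cite{Lie06} showed that bounded gradients are H\"older continuous when $\phi''$ has a scale invariant modulus of continuity. Diening, Scharle and Schwarzacher \cite{DSS19} bounded the gradient of solutions with $D\bfu\in L^2_\loc$. For the scalar case we refer to Baroni and Lindfors \cite{BL17} and Antonini \cite{Ant26}. The full result for systems in the natural energy class is due to Ok, Scilla and Stroffolini \cite{OSS24}. They bound $\bfu$ by a Moser iteration, use this bound in a difference quotient argument with shifted $N$-functions, and bound $D\bfu$ by a second iteration. H\"older continuity then requires Gehring's lemma and a linearization in the nondegenerate regime. In the degenerate regime it requires a logarithmic estimate, a level set argument and a third Moser iteration.

We show that these steps can be replaced by the study of one linear scalar equation, together with a comparison with the heat equation.

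\subsection{Setting of the problem and main result}

We work under the following hypothesis.

\begin{assumption}\label{Ass}
The function $\phi\in C^1([0,\infty))\cap C^2((0,\infty))$ satisfies $\phi(0)=\phi'(0)=0$, $\phi(1)=1$ and $\phi'>0$ on $(0,\infty)$. There are $1<p\le2\le q$ such that
\[
p-1\le\frac{s\phi''(s)}{\phi'(s)}\le q-1\qquad\text{for all }s>0.
\]
\end{assumption}

A \emph{weak solution} to \eqref{eq:system} is a map
\[
\bfu\in C_\loc(0,T;L^2_\loc(\Omega,\R^N))\cap L^\phi_\loc(0,T;W^{1,\phi}_\loc(\Omega,\R^N))
\]
which solves the system in the sense of distributions. In particular $\phi(|D\bfu|)\in L^1_\loc(\Omega_T)$. For $z_0=(x_0,t_0)$ we put $Q_r(z_0):=B_r(x_0)\times(t_0-r^2,t_0]$.

\begin{theorem}\label{mainthm}
Let $\phi$ satisfy Assumption~\ref{Ass} with
\begin{equation}\label{eq:hypp}
p>\frac{2n}{n+2}.
\end{equation}
Then the gradient of every weak solution $\bfu$ to \eqref{eq:system} is locally H\"older continuous. More precisely, there are $\alpha\in(0,1)$ and $c>0$, depending only on $n,p,q$, such that
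\begin{equation}\label{eq:main}
\osc_{Q_r(z_0)}D\bfu\le c\lambda\left(\max\left\{\phi''(\lambda)^{\frac12},\phi''(\lambda)^{-\frac12}\right\}\frac rR\right)^\alpha
\end{equation}
whenever $Q_{2R}(z_0)\Subset\Omega_T$ and $0<r\le R$, where
\[
\lambda:=\left(\fint_{Q_{2R}(z_0)}\phi(|D\bfu|)\,\d z+1\right)^{\frac2{(n+2)p-2n}}.
\]
\end{theorem}

This is \cite[Theorem 1.1]{OSS24} with two improvements: the H\"older condition on the Hessian of $\phi(|\cdot|)$ is dropped, and $\alpha$ and $c$ do not depend on $N$. To our knowledge, all earlier proofs for parabolic systems use a modulus of continuity for $\phi''$.

\begin{remark}
The normalizations $\phi(1)=1$ and $p<2<q$ are standing conventions in \cite[Section 2.2]{OSS24}. One can always lower $p$ and raise $q$, but the exponent in $\lambda$ must then be computed with the lowered $p$. Indeed, take $\phi(s)=s^p$ with $2<p\le n$ and $\bfu=K\bfu_0$, where $\bfu_0$ is stationary, $p$-harmonic and not affine. As $K\to\infty$, the left hand side of \eqref{eq:main} grows like $K$. With this $p$, the right hand side would grow like $K^e$, where $e=\frac{2p+\alpha p(p-2)}{2p+n(p-2)}<1$.
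\end{remark}

We now describe the proof and the origin of its ingredients. We freeze the coefficient $\phi'(s)/s$ for small and for large $s$. The resulting systems have quadratic growth, so second derivatives and a qualitative gradient bound are immediate, and no bound for $\bfu$ is needed. After an intrinsic scaling we may assume $|D\bfu|\le1$ in $Q_1$. Then $v:=(2|D\bfu|-1)_+^2$ solves a linear uniformly parabolic equation $Lv=-f$, where $f\ge0$ is quadratic in $D^2\bfu$. There are two cases.

If the mean of $v$ is not close to $1$, the weak Harnack inequality lowers the supremum of $|D\bfu|$ (Proposition~\ref{prop:deg}). The same statement yields the gradient bound.

If the mean of $v$ is close to $1$, we couple two estimates for the mean square oscillation, or excess (Lemma~\ref{lem:two}). Comparison with the heat equation shows that the excess of $D\bfu$ decays, up to an error given by the excess of $v$. Comparison with a solution to $Lh=0$ shows that the excess of $v$ decays, up to an error which is \emph{superlinear} in the excess of $D\bfu$. Hence a weighted sum of the two decays geometrically. This coupling is the main new point.

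The alternative and the intrinsic cylinders come from \cite{DF85,Lie06}. The subsolution property of functions of $|D\bfu|$ is Uhlenbeck's \cite{Uhl77}, and its combination with the weak Harnack inequality is classical for elliptic systems \cite{GM86,DSV09}. Deriving the gradient bound from a linear estimate on intrinsic cylinders follows \cite{KM12,BL17,Ant26}. The closest precedent for the second case is \cite{Ok26}, which also combines a scalar equation with measurable coefficients with constant coefficient estimates for the components. There the scalar unknown is a linear function of the gradient for an auxiliary nonlinear elliptic system, and the error is controlled by Gehring's lemma. Here we use $v$ itself and treat $f$ as an $L^1$ datum, in the spirit of \cite{BG89,DM11}.

\section{Preliminaries}

\subsection{Notation}
We write $Q_r:=Q_r(0)$, $(g)_Q:=\fint_Qg\,\d z$ and
\[
E(g;Q):=\fint_Q|g-(g)_Q|^2\,\d z=\min_\xi\fint_Q|g-\xi|^2\,\d z.
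\]
Infima and oscillations of measurable functions are essential ones. Tensors carry the Euclidean norm, $\bP_1,\dots,\bP_n\in\R^N$ are the columns of $\bP\in\R^{Nn}$, and repeated indices $i,j$ are summed from $1$ to $n$. Unless stated otherwise, constants depend only on $n,p,q$.

For a cylinder $Q=B\times I$ we set $V(Q):=C(\overline I;L^2(B))\cap L^2(I;W^{1,2}(B))$, and $V_\loc$ is the local version of this space. Test functions depending on the solution occur only in uniformly parabolic problems, where they are justified by the usual regularization in time. Cauchy--Dirichlet problems occur only for Lipschitz, strongly monotone vector fields, and are solvable in $V$ by \cite[Chapter 2]{Lions}.

\subsection{Orlicz functions and related operators}
We call $a:(0,\infty)\to(0,\infty)$ a \emph{coefficient} if it is continuous and piecewise $C^1$, with
\[
p-2\le\kappa(s):=\frac{sa'(s)}{a(s)}\le q-2.
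\]
At the finitely many corners of $a$ we put $\kappa:=0$. Integration gives
\begin{equation}\label{eq:apq}
\tau^{p-2}a(s)\le a(\tau s)\le\tau^{q-2}a(s)\qquad\text{for }s>0,\ \tau\ge1.
\end{equation}
Set $\bA(\bP):=a(|\bP|)\bP$, with $\bA(0):=0$. Since $sa(s)$ is strictly increasing, $\bA$ is strictly monotone. Under Assumption~\ref{Ass}, $a(s)=\phi'(s)/s$ is a coefficient, and \eqref{eq:apq} yields
\begin{equation}\label{eq:phipq}
p\phi(s)\le s\phi'(s)\le q\phi(s),\qquad\text{in particular}\quad a(1)\ge1.
\end{equation}

If a coefficient $a$ is constant near $0$ and near $\infty$, we call
\begin{equation}\label{eq:trunc}
\bfu_t-\div\bA(D\bfu)=0
\end{equation}
a \emph{truncated system}. Its solutions are understood to satisfy $\bfu,D\bfu\in L^2_\loc$. In this case $\bA$ is Lipschitz and strongly monotone, because its differential is symmetric with eigenvalues $a$ and $(1+\kappa)a$.

\subsection{Linear equations}
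In this subsection $Lw:=w_t-\div(bDw)$, where $b$ is a measurable symmetric $n\times n$ matrix on $Q_1$ with eigenvalues in $[\Lambda^{-1},\Lambda]$. Constants depend on $n$ and $\Lambda$. We recall the H\"older estimate and the weak Harnack inequality of Nash and Moser \cite{Nas58,Mos64}; see also \cite{Tru68} and \cite[Chapter VI]{Lie96}.

\begin{theorem}\label{thm:linear}
There are $\beta\in(0,1)$ and $c>0$ such that the following hold.
\begin{itemize}
\item[(i)] If $h\in L^2(-1,0;W^{1,2}(B_1))$ and $Lh=0$ in $Q_1$, then
\[
\osc_{Q_\theta}h\le c\theta^\beta\|h\|_{L^2(Q_1)}\qquad\text{for }0<\theta\le\tfrac12.
\]
\item[(ii)] If $w\in V(Q_1)$ is bounded, $w\ge0$ and $Lw\ge0$ in $Q_1$, then
\[
\int_{B_{1-\tau}\times(\tau-1,-\tau)}w\,\d z\le c_\tau\inf_{Q_\tau}w\qquad\text{for }0<\tau<\tfrac12,
\]
where $c_\tau$ depends only on $n,\Lambda,\tau$.
\end{itemize}
\end{theorem}

Apply (i) to $h-(h)_{Q_1}$ and use the triangle inequality. For every $g\in L^2(Q_1)$ and $0<\theta\le\frac12$ we get
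\begin{equation}\label{eq:compare}
E(g;Q_\theta)\le c\theta^{2\beta}E(g;Q_1)+c\theta^{-n-2}\int_{Q_1}|g-h|^2\,\d z.
\end{equation}
If $b$ is a constant multiple of the identity, the interior derivative estimates for the heat equation give (i), and hence \eqref{eq:compare}, with $\beta=1$ for every solution $h\in L^2(Q_1)$. Summing over components, \eqref{eq:compare} extends to vector valued maps with the same constant.

What matters in the next lemma is that the last exponent exceeds $1$.

\begin{lemma}\label{lem:L1}
Let $v\in V(Q_1)$ satisfy $0\le v\le1$ and $Lv=-f$ in $Q_1$, where $0\le f\in L^1(Q_1)$. Then, with $\gamma:=\frac2{n+2}$,
\[
E(v;Q_\theta)\le c\theta^{2\beta}E(v;Q_1)+c\theta^{-n-2}\|f\|_{L^1(Q_1)}^{1+\gamma}\qquad\text{for }0<\theta\le\tfrac12.
\]
\end{lemma}

\begin{proof}
For $k\in\mathbb N$, let $y_k\in V(Q_1)$ solve $Ly_k=\min\{f,k\}$ with zero values on the parabolic boundary. By the weak maximum principle, $y_k\ge0$. The function $v+y_k-1$ is a subsolution. Its positive part is at most $y_k$, and so vanishes on the parabolic boundary. The maximum principle gives $v+y_k\le1$, whence $0\le y_k\le1$.

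We test the equation for $y_k$ first with $y_k$, and then with $\min\{y_k/\epsilon,1\}$, letting $\epsilon\to0$. This gives
\[
\int_{Q_1}|Dy_k|^2\,\d z\le\Lambda\|f\|_{L^1(Q_1)},\qquad\sup_{-1<t<0}\int_{B_1}y_k(x,t)\,\d x\le\|f\|_{L^1(Q_1)}.
\]
On each time slice we use Nash's inequality \cite{Nas58},
\[
\|y\|_{L^2}^2\le c\|Dy\|_{L^2}^{\frac{2n}{n+2}}\|y\|_{L^1}^{\frac4{n+2}}\qquad\text{for }y\in W^{1,2}_0(B_1).
\]
By H\"older's inequality in time,
\[
\int_{Q_1}y_k^2\,\d z\le c\|f\|_{L^1(Q_1)}^{\frac n{n+2}+\frac4{n+2}}=c\|f\|_{L^1(Q_1)}^{1+\gamma}.
\]
A subsequence of $(y_k)$ converges weakly in $L^2(-1,0;W^{1,2}_0(B_1))$. Its limit $y$ obeys the same bound and solves $Ly=f$. Thus \eqref{eq:compare} applies with $g=v$ and $h=v+y$.
\end{proof}

\section{Approximating problems and second order differentiability}

We begin with the scalar equation on which the whole proof rests.

\begin{lemma}\label{lem:second}
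Let $\bfu$ solve a truncated system in an open set $U$, and write $s:=|D\bfu|$. Then $D\bfu\in V_\loc(U)\cap L^\infty_\loc(U)$. For every $k>0$ the function $w:=(s-k)_+^2$ satisfies
\begin{equation}\label{eq:scalar}
w_t-\div(bDw)=-f\quad\text{in }U,\qquad0\le f\le2q\,a(s)|D^2\bfu|^2,
\end{equation}
where
\[
b_{ij}:=a(s)\Big(\delta_{ij}+\kappa(s)\frac{\partial_i\bfu\cdot\partial_j\bfu}{s^2}\Big)\ \text{ on }\{s>k\},\qquad b_{ij}:=a(k)\delta_{ij}\ \text{ on }\{s\le k\}.
\]
On $\{s>k\}$ the eigenvalues of $b$ lie between $(p-1)a(s)$ and $(q-1)a(s)$.
\end{lemma}

\begin{proof}
The last assertion holds because the matrix $(\partial_i\bfu\cdot\partial_j\bfu/s^2)$ is nonnegative and has trace $1$.

Let $\Delta_h$ be a spatial difference quotient and $\eta\in C_c^\infty(U)$. Apply $\Delta_h$ to \eqref{eq:trunc} and test with $\eta^2\Delta_h\bfu$. Since $\bA$ is Lipschitz and strongly monotone,
\[
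\int\eta^2|D\Delta_h\bfu|^2\,\d z\le c(a)\int\big(|D\eta|^2+|\eta\eta_t|\big)|\Delta_h\bfu|^2\,\d z.
\]
Hence $D^2\bfu\in L^2_\loc$. Writing $\bA_i:=a(s)\partial_i\bfu$, we have $(\partial_j\bfu)_t=\partial_i(\partial_j\bA_i)$ with $\partial_j\bA_i\in L^2_\loc$. Therefore $D\bfu\in V_\loc$. If $\Phi:\R^{Nn}\to\R$ has a Lipschitz gradient and $\zeta\in C_c^\infty(U)$, testing with $\zeta\,\Phi_{\bP_j}(D\bfu)$ gives
\begin{equation}\label{eq:chain}
\int\Phi(D\bfu)\zeta_t\,\d z=\int\partial_j\bA_i\cdot\partial_i\big(\zeta\,\Phi_{\bP_j}(D\bfu)\big)\,\d z.
\end{equation}

By the chain rule, $\partial_j\bA_i=a(s)\big(\partial_{ij}\bfu+\kappa(s)s^{-1}\partial_js\,\partial_i\bfu\big)$. The corners of $a$ do no harm, since $Ds=0$ a.e.\ on each level set of $s$. Using $\partial_j\bfu\cdot\partial_{ij}\bfu=s\,\partial_is$ and $|Ds|\le|D^2\bfu|$, we find that
\[
\mu:=\partial_j\bA_i\cdot\partial_{ij}\bfu=a(s)\big(|D^2\bfu|^2+\kappa(s)|Ds|^2\big)
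\]
and
\begin{equation}\label{eq:mu}
(p-1)a(s)|D^2\bfu|^2\le\mu\le(q-1)a(s)|D^2\bfu|^2,\qquad|D[\bA(D\bfu)]|\le c\,a(s)|D^2\bfu|.
\end{equation}
In the same way, $\partial_j\bA_i\cdot\partial_j\bfu=s\,b_{ij}\partial_js$ on $\{s>k\}$.

Now take $\Phi(\bP)=(|\bP|-k)_+^2$, so that $\Phi_{\bP_j}(D\bfu)=2(1-k/s)_+\partial_j\bfu$. Then \eqref{eq:chain} reads $\int w\zeta_t\,\d z=\int(bDw\cdot D\zeta+f\zeta)\,\d z$, with
\[
f=2\Big[\Big(1-\frac ks\Big)\mu+\frac ks\,bDs\cdot Ds\Big]\mathbf 1_{\{s>k\}}.
\]
This proves \eqref{eq:scalar}.

Finally, choose $k$ so large that $a$ is constant on $[k,\infty)$. Then $0\le w\in L^1_\loc$ and $w_t-a(k)\Delta w\le0$. The local $L^1$--$L^\infty$ estimate for subsolutions of the heat equation, applied to mollifications of $w$, shows that $w$ is locally bounded.
\end{proof}

The following lemma reduces Theorem~\ref{mainthm} to estimates for truncated systems.

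\begin{lemma}\label{lem:approx}
Let $\phi$ satisfy Assumption~\ref{Ass} and put $a(s):=\phi'(s)/s$. Let $\bfu$ be a weak solution to \eqref{eq:system} and $U\Subset\Omega_T$ an open cylinder. Then there are numbers $1\le k_m\to\infty$ and solutions $\bfu_m$ in $U$ to the truncated systems with coefficients
\[
a_m(s):=a\big(\min\{\max\{s,1/k_m\},k_m\}\big)
\]
such that $D\bfu_m\to D\bfu$ a.e.\ in $U$ and
\begin{equation}\label{eq:energy}
\limsup_{m\to\infty}\int_Ua_m(|D\bfu_m|)|D\bfu_m|^2\,\d z\le c\int_U\big[\phi(|D\bfu|)+1\big]\,\d z.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1. (Construction)} For large $m$, let $[\,\cdot\,]_m$ denote mollification in space and time at scale $1/m$. Define bounded functions $\bG_m$, $\bF_m$ and $\ell_m\ge1$ on $U$ by
\[
\bG_m:=[D\bfu]_m,\qquad\bF_m:=[\bA(D\bfu)]_m,\qquad\phi(\ell_m)=[\phi(|D\bfu|)]_m+1.
\]
By Jensen's inequality, $|\bG_m|\le\ell_m$. By \eqref{eq:phipq}, $\phi'(s)\le\phi'(\ell)+q\phi(s)/\ell$ for all $s\ge0$ and $\ell>0$. Mollifying this inequality with $s=|D\bfu|$, and then choosing $\ell=\ell_m(z)$ at each point $z$, we get $|\bF_m|\le(1+q)\phi'(\ell_m)$.

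Set $k_m:=m+\sup_U\ell_m$, $\bA_m(\bP):=a_m(|\bP|)\bP$ and $\psi_m(s):=sa_m(s)$. Then $\psi_m(\ell_m)=\phi'(\ell_m)$. Let $\bfu_m\in V(U)$ solve the truncated system with coefficient $a_m$ and with $\bfu_m=[\bfu]_m$ on the parabolic boundary. Subtracting $\partial_t[\bfu]_m=\div\bF_m$ and testing with $\bfu_m-[\bfu]_m$, we obtain
\begin{equation}\label{eq:J}
\int_UJ_m\,\d z\le0,\qquad\text{where }\ J_m:=\big(\bA_m(D\bfu_m)-\bF_m\big):\big(D\bfu_m-\bG_m\big).
\end{equation}

\textit{Step 2. (Energy bound)} With $s=|D\bfu_m|$ we have
\[
J_m\ge s\psi_m(s)-\big[\ell_m\psi_m(s)+(1+q)\psi_m(\ell_m)(s+\ell_m)\big].
\]
Fix $K\ge1$ with $K^{-1}+2(1+q)K^{1-p}\le\frac12$. By \eqref{eq:apq} and \eqref{eq:phipq}, the bracket is at most $\frac12s\psi_m(s)$ if $s\ge K\ell_m$, and at most $c\phi(\ell_m)$ otherwise. Thus
\begin{equation}\label{eq:Jlow}
J_m\ge\tfrac12a_m(|D\bfu_m|)|D\bfu_m|^2-c\phi(\ell_m).
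\end{equation}
Since $\phi(\ell_m)\to\phi(|D\bfu|)+1$ in $L^1(U)$, \eqref{eq:J} and \eqref{eq:Jlow} imply \eqref{eq:energy}.

\textit{Step 3. (Convergence)} At almost every $z\in U$ we have $\bG_m\to D\bfu$ and $\bF_m\to\bA(D\bfu)$, and $\ell_m$ stays bounded. Fix such a point. Since $a_m(s)s^2\ge s^p$ for $s\ge1$, \eqref{eq:Jlow} shows that $D\bfu_m(z)$ is bounded along any subsequence on which $J_m(z)$ is bounded above. Moreover, $\bA_m\to\bA$ locally uniformly. So if $D\bfu_m(z)\to\bP$ along a subsequence, then along it
\[
J_m(z)\to\big(\bA(\bP)-\bA(D\bfu(z))\big):\big(\bP-D\bfu(z)\big),
\]
which is positive unless $\bP=D\bfu(z)$. It follows that $\liminf J_m(z)\ge0$, and that $D\bfu_m(z)\to D\bfu(z)$ along any subsequence on which $J_m(z)\to0$.

The negative parts of $J_m$ therefore tend to $0$ a.e., and they are equi-integrable by \eqref{eq:Jlow}. Hence they tend to $0$ in $L^1(U)$, and by \eqref{eq:J} so does $J_m$. We conclude by passing to a subsequence for which $J_m\to0$ a.e.
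\end{proof}

\section{Local boundedness of the gradient}

Let $\cS$ be the class of all maps $\bfu$ which solve some truncated system with $a(1)=1$ in a neighborhood of $\overline{Q_1}$, and satisfy $|D\bfu|\le1$ in $Q_1$. Other solutions are brought into $\cS$ by means of the intrinsic cylinders
\[
Q^\lambda_r(z_0):=B_r(x_0)\times\big(t_0-r^2/a(\lambda),t_0\big].
\]
Indeed, if $\bfu$ solves a truncated system near $\overline{Q^\lambda_r(z_0)}$ and $|D\bfu|\le\lambda$ in $Q^\lambda_r(z_0)$, then
\begin{equation}\label{eq:scaling}
\tilde\bfu(x,t):=\frac1{\lambda r}\,\bfu\Big(x_0+rx,\ t_0+\frac{r^2t}{a(\lambda)}\Big)
\end{equation}
belongs to $\cS$, with coefficient $\tilde a(s)=a(\lambda s)/a(\lambda)$.

Let $\bfu\in\cS$. By \eqref{eq:apq} and the bounds on $\kappa$, its coefficient satisfies
\begin{equation}\label{eq:norm}
sa(s)\le1\ \text{ on }(0,1],\qquad2^{-q}\le a(s)\le2\ \text{ and }\ |a'(s)|\le4q\ \text{ on }[\tfrac12,1].
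\end{equation}
From now on we write
\[
v:=(2|D\bfu|-1)_+^2,\qquad\text{so that}\quad0\le v\le|D\bfu|^2\le1\ \text{ in }Q_1.
\]
Lemma~\ref{lem:second} with $k=\frac12$ shows that $v\in V(Q_1)$ and
\begin{equation}\label{eq:v}
Lv=-f\quad\text{in }Q_1,\qquad0\le f\le8q\,a(|D\bfu|)|D^2\bfu|^2,
\end{equation}
where, by \eqref{eq:norm}, $L$ is an operator as in Theorem~\ref{thm:linear} with $\Lambda=\Lambda(p,q)$.

\begin{proposition}\label{prop:deg}
For every $\sigma\in(0,1)$ there is $\delta=\delta(n,p,q,\sigma)\in(0,\frac12)$ with the following property. If $\bfu\in\cS$ and $(v)_{Q_1}\le1-\sigma$, then $|D\bfu|\le1-\delta$ in $Q_\delta$.
\end{proposition}

\begin{proof}
Choose $\tau\in(0,\frac12)$ so that $Q':=B_{1-\tau}\times(\tau-1,-\tau)$ satisfies $|Q_1\setminus Q'|\le\frac\sigma2|Q_1|$. Then $\int_{Q'}(1-v)\,\d z\ge\frac\sigma2|Q_1|$. By \eqref{eq:v}, $1-v$ is a nonnegative supersolution, so Theorem~\ref{thm:linear}(ii) gives $1-v\ge\sigma|Q_1|/(2c_\tau)$ in $Q_\tau$. Since $1-v\le4(1-|D\bfu|)$, we may take $\delta:=\min\{\tau,\sigma|Q_1|/(8c_\tau)\}$.
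\end{proof}

This already implies the gradient bound. It is the only place where \eqref{eq:hypp} is used.

\begin{theorem}\label{thm:bdd}
Assume \eqref{eq:hypp}, so that $d:=\frac{(n+2)p-2n}2>0$. If $\bfu$ solves a truncated system with $a(1)\ge1$ near $\overline{Q_{2R}(z_0)}$, then
\[
\|D\bfu\|_{L^\infty(Q_R(z_0))}\le cH^{\frac1d},\qquad\text{where }\ H:=\fint_{Q_{2R}(z_0)}a(|D\bfu|)|D\bfu|^2\,\d z+1.
\]
\end{theorem}

\begin{proof}
Let $z_0=0$ and $M(\rho):=\|D\bfu\|_{L^\infty(Q_\rho)}$. By Lemma~\ref{lem:second}, $M(2R)<\infty$. Given $R\le\rho<\rho'\le2R$ and a constant $c_*\ge1$ to be chosen, set
\[
\lambda:=M(\rho')+\Big[c_*H\Big(\frac R{\rho'-\rho}\Big)^{n+2}\Big]^{\frac1d}\ge1,\qquad r:=(\rho'-\rho)\min\{1,a(\lambda)^{\frac12}\}.
\]
Since $a(\lambda)\ge\lambda^{p-2}$ and $p\le2$, we have
\[
\lambda^2r^{n+2}\ge\lambda^{2+\frac{(p-2)(n+2)}2}(\rho'-\rho)^{n+2}=\lambda^d(\rho'-\rho)^{n+2}.
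\]

Let $z\in Q_\rho$. Then $Q^\lambda_r(z)\subset Q_{\rho'}$, so \eqref{eq:scaling} on this cylinder defines $\tilde\bfu\in\cS$. Let $\tilde v:=(2|D\tilde\bfu|-1)_+^2$. As $a(s)s^2\ge2^{-q}a(\lambda)\lambda^2$ for $s\ge\lambda/2$, Chebyshev's inequality gives
\[
(\tilde v)_{Q_1}\le\frac{|\{|D\bfu|>\lambda/2\}\cap Q^\lambda_r(z)|}{|Q^\lambda_r(z)|}\le\frac{cHR^{n+2}}{\lambda^2r^{n+2}}\le\frac c{c_*}\le\frac12,
\]
once $c_*$ is fixed large enough. Proposition~\ref{prop:deg} with $\sigma=\frac12$ yields $|D\bfu|\le(1-\delta)\lambda$ in $Q^\lambda_{\delta r}(z)$. Countably many such cylinders cover $Q_\rho$, hence
\[
M(\rho)\le(1-\delta)M(\rho')+cH^{\frac1d}\Big(\frac R{\rho'-\rho}\Big)^{\frac{n+2}d}.
\]
We iterate along the radii $\rho_m:=(2-\tau^m)R$, where $\tau^{(n+2)/d}=1-\delta/2$, and obtain
\[
M(R)\le cH^{\frac1d}\sum_{m\ge0}\Big(\frac{1-\delta}{1-\delta/2}\Big)^m\le cH^{\frac1d}.\qedhere
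\]
\end{proof}

\section{H\"older continuity of \texorpdfstring{$D\bfu$}{Du}}

The goal of this section is the following estimate.

\begin{theorem}\label{thm:holder}
There are $\alpha\in(0,1)$ and $c>0$ with the following property. If $\bfu$ solves a truncated system near $\overline{Q_R(z_0)}$ and $|D\bfu|\le\lambda$ in $Q_R(z_0)$ for some $\lambda>0$, then for $0<r\le R$
\[
\osc_{Q_r(z_0)}D\bfu\le c\lambda\Big(\Gamma(\lambda)\frac rR\Big)^\alpha,\qquad\text{where }\ \Gamma(\lambda):=\max\big\{a(\lambda)^{\frac12},a(\lambda)^{-\frac12}\big\}.
\]
\end{theorem}

It rests on Proposition~\ref{prop:deg} and on its counterpart in the nondegenerate regime.

\begin{proposition}\label{prop:nondeg}
There are $\sigma,\alpha_1\in(0,1)$ and $C\ge1$, depending only on $n,p,q$, with the following property. If $\bfu\in\cS$ and $(v)_{Q_1}\ge1-\sigma$, then
\[
\osc_{Q_r}D\bfu\le Cr^{\alpha_1}\qquad\text{for }0<r\le1.
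\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:nondeg}}

We first estimate the right hand side of \eqref{eq:v} by a Caccioppoli inequality. The weight $a(|D\bfu|)$ is not controlled where $D\bfu$ is small, and we deal with this by one additional integration by parts.

\begin{lemma}\label{lem:cacc}
If $\bfu\in\cS$ and $\bP\in\R^{Nn}$ satisfies $\frac34\le|\bP|\le1$, then
\[
\int_{Q_{1/2}}a(|D\bfu|)|D^2\bfu|^2\,\d z\le c\int_{Q_1}|D\bfu-\bP|^2\,\d z.
\]
\end{lemma}

\begin{proof}
We use the notation $s$, $\bA_i$, $\mu$ from the proof of Lemma~\ref{lem:second}, and integrate over $Q_1$. Fix a smooth $\eta$ with $0\le\eta\le1$ which equals $1$ on $Q_{1/2}$ and vanishes near the parabolic boundary of $Q_1$. In \eqref{eq:chain} take $\Phi=\frac12|\cdot-\bP|^2$, and let $\zeta$ be $\eta^2$ times a nonincreasing function of $t$ approximating $\mathbf 1_{\{t<0\}}$. The term containing the derivative of this function has a favorable sign, so
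\begin{equation}\label{eq:cacc1}
\int\mu\eta^2\,\d z\le c\int|D\bfu-\bP|^2\,\d z-\int\partial_j\bA_i\cdot(\partial_j\bfu-\bP_j)\,\partial_i(\eta^2)\,\d z.
\end{equation}
Set
\[
\chi:=(1-2s)_+,\qquad X_i:=\partial_j\bA_i\cdot(\partial_j\bfu-\bP_j)+\partial_j(\chi\bA_i)\cdot\bP_j.
\]
Integrating by parts, we see that the last integral in \eqref{eq:cacc1} equals
\[
\int X_i\,\partial_i(\eta^2)\,\d z+\int\chi\,\bA_i\cdot\bP_j\,\partial_{ij}(\eta^2)\,\d z.
\]
We claim that a.e.\ in $Q_1$
\begin{equation}\label{eq:X}
|X|\le c\,s\,a(s)|D^2\bfu|\,|D\bfu-\bP|,\qquad\chi\,|\bA(D\bfu)|\le16|D\bfu-\bP|^2.
\end{equation}
On $\{s\ge\frac12\}$, both $\chi$ and $D\chi$ vanish a.e., and \eqref{eq:X} follows from \eqref{eq:mu}. On $\{s<\frac12\}$,
\[
X_i=\partial_j\bA_i\cdot(\partial_j\bfu-2s\bP_j)-2\,\partial_js\ \bA_i\cdot\bP_j.
\]
There we have $|D\bfu-2s\bP|\le3s$, $|\bA(D\bfu)|=sa(s)\le1$ and $|D\bfu-\bP|\ge\frac14$, so \eqref{eq:X} follows again.

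Since $s^2a(s)\le1$, \eqref{eq:X} and \eqref{eq:mu} give $|X|\le c\sqrt\mu\,|D\bfu-\bP|$. By Young's inequality, \eqref{eq:cacc1} becomes
\[
\int\mu\eta^2\,\d z\le\frac12\int\mu\eta^2\,\d z+c\int|D\bfu-\bP|^2\,\d z,
\]
and \eqref{eq:mu} completes the proof.
\end{proof}

Next come the two coupled excess estimates. Below, $\beta$ is the exponent of Theorem~\ref{thm:linear} for the operator in \eqref{eq:v}, and $\gamma=\frac2{n+2}$.

\begin{lemma}\label{lem:two}
There is $c_1\ge1$ such that the following hold for all $\bfu\in\cS$ and $0<\theta\le\frac14$.
\begin{itemize}
\item[(i)] For every $\ell\in[\frac14,1]$,
\[
E(D\bfu;Q_\theta)\le c_1\theta^2E(D\bfu;Q_1)+c_1\theta^{-n-2}\fint_{Q_1}|v-\ell|^2\,\d z.
\]
\item[(ii)] If $|(D\bfu)_{Q_1}|\ge\frac34$, then
\[
E(v;Q_\theta)\le c_1\theta^{2\beta}E(v;Q_1)+c_1\theta^{-n-2}E(D\bfu;Q_1)^{1+\gamma}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $\ell=(2s_0-1)^2$ with $s_0\in[\frac34,1]$. Put $s:=|D\bfu|$ and $\bF:=(a(s)-a(s_0))D\bfu$, so that
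\[
\bfu_t-a(s_0)\Delta\bfu=\div\bF.
\]
Where $s\ge\frac12$, we have $|\bF|\le4q|s-s_0|$ by \eqref{eq:norm}, and $|v-\ell|=4(s+s_0-1)|s-s_0|\ge|s-s_0|$. Where $s<\frac12$, we have $|\bF|\le2$ and $|v-\ell|=\ell\ge\frac14$. Thus $|\bF|\le c|v-\ell|$ in $Q_1$.

Let $\bfy$ solve $\bfy_t-a(s_0)\Delta\bfy=\div\bF$ in $Q_1$ with zero values on the parabolic boundary. Testing with $\bfy$ gives
\[
\int_{Q_1}|D\bfy|^2\,\d z\le c\int_{Q_1}|v-\ell|^2\,\d z.
\]
The components of $D\bfu-D\bfy$ solve the heat equation with diffusivity $a(s_0)\in[2^{-q},2]$. Hence (i) follows from \eqref{eq:compare} with $\beta=1$, $g=D\bfu$ and $h=D\bfu-D\bfy$.

(ii) By \eqref{eq:v} and Lemma~\ref{lem:cacc} with $\bP=(D\bfu)_{Q_1}$, we have $\|f\|_{L^1(Q_{1/2})}\le cE(D\bfu;Q_1)$. Now apply Lemma~\ref{lem:L1}, rescaled to $Q_{1/2}$, and use $E(v;Q_{1/2})\le2^{n+2}E(v;Q_1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nondeg}]
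Fix $\theta\in(0,\frac14]$, then $K$, and then $\epsilon>0$, such that
\[
c_1\theta^{2\beta}\le\tfrac14,\qquad K=4c_1\theta^{-n-2},\qquad K^2\epsilon^\gamma\le1,\qquad4(\theta^{-n-2}\epsilon)^{\frac12}\le\tfrac18.
\]
Let $z\in Q_{1/2}$. For $0<r\le\frac12$ we have $Q_r(z)\subset Q_1$, and we set
\[
\bP(r):=(D\bfu)_{Q_r(z)},\qquad e(r):=E(D\bfu;Q_r(z)),\qquad g(r):=E(v;Q_r(z)),
\]
and $\Psi(r):=e(r)+Kg(r)$. By \eqref{eq:scaling} with $\lambda=1$, Lemma~\ref{lem:two} applies on each $Q_r(z)$.

\textit{Step 1. (Decay)} We show that
\begin{equation}\label{eq:step}
|\bP(r)|\ge\tfrac34\ \text{ and }\ \Psi(r)\le\epsilon\qquad\Longrightarrow\qquad\Psi(\theta r)\le\tfrac12\Psi(r).
\end{equation}
By Jensen's inequality, $\ell:=(v)_{Q_r(z)}\ge(2|\bP(r)|-1)_+^2\ge\frac14$. With this $\ell$, Lemma~\ref{lem:two} gives
\[
e(\theta r)\le\tfrac14e(r)+\tfrac K4g(r),\qquad Kg(\theta r)\le\tfrac K4g(r)+\tfrac{K^2}4e(r)^{1+\gamma}\le\tfrac K4g(r)+\tfrac14e(r).
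\]
Adding these inequalities proves \eqref{eq:step}.

\textit{Step 2. (Initial radius)} The hypothesis $(v)_{Q_1}\ge1-\sigma$ implies, for $0<r\le\frac12$,
\[
g(r)\le\big((1-v)^2\big)_{Q_r(z)}\le(1-v)_{Q_r(z)}\le\sigma r^{-n-2}.
\]
We apply Lemma~\ref{lem:two}(i) on $Q_{1/2}(z)$ with $\ell=1$, and use $e(\frac12)\le1$. For $0<\rho\le\frac18$ this yields
\[
\Psi(\rho)\le c\rho^2+c\sigma\rho^{-n-2}.
\]
Since $|D\bfu|^2\ge v$, we also have
\[
|\bP(\rho)|^2=(|D\bfu|^2)_{Q_\rho(z)}-e(\rho)\ge1-\sigma\rho^{-n-2}-\Psi(\rho).
\]
We fix first $\rho$ and then $\sigma$, depending only on $n,p,q$, so that $\Psi(\rho)\le\epsilon$ and $|\bP(\rho)|\ge\frac78$.

\textit{Step 3. (Iteration)} Let $r_m:=\theta^m\rho$. We claim that $\Psi(r_m)\le2^{-m}\epsilon$ and $|\bP(r_m)|\ge\frac34$ for all $m\ge0$. Step 2 is the case $m=0$. If the claim holds up to $m$, then \eqref{eq:step} gives $\Psi(r_{m+1})\le2^{-m-1}\epsilon$, and
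\[
|\bP(r_{m+1})-\bP(\rho)|\le\sum_{k=0}^m\big(\theta^{-n-2}e(r_k)\big)^{\frac12}\le4(\theta^{-n-2}\epsilon)^{\frac12}\le\tfrac18.
\]
This proves the claim. Defining $\alpha_1$ by $\theta^{2\alpha_1}=\frac12$, we conclude that
\[
E(D\bfu;Q_r(z))\le cr^{2\alpha_1}\qquad\text{for all }z\in Q_{1/2},\ 0<r\le\tfrac12.
\]
Summation over dyadic radii gives $|D\bfu(z)-(D\bfu)_{Q_r(z)}|\le cr^{\alpha_1}$ for a.e.\ $z\in Q_{1/2}$. If $r\le\frac14$ and $z\in Q_r$, then $Q_r(z)\subset Q_{2r}$, and so
\[
|(D\bfu)_{Q_r(z)}-(D\bfu)_{Q_{2r}}|\le cE(D\bfu;Q_{2r})^{\frac12}\le cr^{\alpha_1}.
\]
Hence $\osc_{Q_r}D\bfu\le cr^{\alpha_1}$ for $r\le\frac14$. For $r>\frac14$ this follows from $|D\bfu|\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:holder}}

Consider the nondecreasing function
\[
\omega(r):=\sup_{\bfu\in\cS}\ \osc_{Q_r}D\bfu\le2\quad\text{for }0<r\le1,\qquad\omega(r):=2\quad\text{for }r>1.
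\]
Under the hypotheses of the theorem we have
\begin{equation}\label{eq:omega}
\osc_{Q_r(z_0)}D\bfu\le\lambda\,\omega\Big(\Gamma(\lambda)\frac rR\Big)\qquad\text{for }0<r\le R.
\end{equation}
To see this, put $R':=R\min\{1,a(\lambda)^{1/2}\}$ and $r':=r\max\{1,a(\lambda)^{1/2}\}$. Then
\[
Q^\lambda_{R'}(z_0)\subset Q_R(z_0),\qquad Q_r(z_0)\subset Q^\lambda_{r'}(z_0),\qquad\frac{r'}{R'}=\Gamma(\lambda)\frac rR.
\]
If $r'\le R'$, then \eqref{eq:omega} follows from the scaling \eqref{eq:scaling} on $Q^\lambda_{R'}(z_0)$. Otherwise it is trivial. It therefore suffices to prove that $\omega(r)\le cr^\alpha$.

Take $\sigma,\alpha_1,C$ from Proposition~\ref{prop:nondeg}, and the corresponding $\delta$ from Proposition~\ref{prop:deg}. Every $\bfu\in\cS$ satisfies the hypothesis of one of these propositions. If Proposition~\ref{prop:deg} applies, we use \eqref{eq:omega} with $R=\delta$ and $\lambda=1-\delta$, noting that $\Gamma(1-\delta)\le2^{q/2}$ by \eqref{eq:norm}. With $M:=2^{q/2}/\delta$ we obtain
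\[
\omega(r)\le\max\big\{Cr^{\alpha_1},\,(1-\delta)\,\omega(Mr)\big\}\qquad\text{for }0<r\le M^{-1}.
\]
Choose $\alpha\in(0,\alpha_1]$ with $(1-\delta)M^\alpha\le1$, and let $c:=\max\{C,2M\}$. The bound $\omega(r)\le cr^\alpha$ is clear for $r\ge M^{-1}$. For each $m\ge1$, the last inequality extends it from $r\ge M^{-m}$ to $r\ge M^{-m-1}$. Hence it holds for all $r>0$. \qed

\subsection{Proof of Theorem~\ref{mainthm}}

Choose an open cylinder $U$ with $Q_{2R}(z_0)\Subset U\Subset\Omega_T$ and
\[
\int_U\big[\phi(|D\bfu|)+1\big]\,\d z\le2\int_{Q_{2R}(z_0)}\big[\phi(|D\bfu|)+1\big]\,\d z.
\]
Let $\bfu_m$ and $a_m$ be given by Lemma~\ref{lem:approx}, and note that $a_m(1)=a(1)\ge1$. By \eqref{eq:energy} and Theorem~\ref{thm:bdd}, there is $c_0=c_0(n,p,q)\ge1$ such that $|D\bfu_m|\le c_0\lambda$ in $Q_R(z_0)$ for all large $m$, where $\lambda\ge1$ is the number in Theorem~\ref{mainthm}. For large $m$ we also have $a_m(c_0\lambda)=a(c_0\lambda)$. By \eqref{eq:apq} and Assumption~\ref{Ass},
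\[
c^{-1}\phi''(\lambda)\le a(c_0\lambda)\le c\,\phi''(\lambda).
\]
Thus Theorem~\ref{thm:holder}, with $c_0\lambda$ in place of $\lambda$, gives \eqref{eq:main} for $\bfu_m$. Since $D\bfu_m\to D\bfu$ a.e., \eqref{eq:main} holds for $\bfu$.

Finally, when $z_0$ ranges over a compact subset of $\Omega_T$, one small radius $R$ serves for all $z_0$, and $\lambda$ stays in a compact subset of $[1,\infty)$. So $r^{-\alpha}\osc_{Q_r(z_0)}D\bfu$ is bounded uniformly in $z_0$ and $r\le R$. Hence $D\bfu$ has a representative which is locally $\alpha$-H\"older continuous in the parabolic metric. \qed

\begin{thebibliography}{99}

\bibitem{Ant26} C. A. Antonini, Schauder estimates for quasilinear parabolic equations with general Orlicz growth, preprint (2026), arXiv:2610.27426.

\bibitem{BL17} P. Baroni and C. Lindfors, The Cauchy--Dirichlet problem for a general class of parabolic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 34} (2017), 593--624.

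\bibitem{BG89} L. Boccardo and T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, \emph{J. Funct. Anal.} {\bf 87} (1989), 149--169.

\bibitem{BDLS22} V. B\"ogelein, F. Duzaar, N. Liao and C. Scheven, Gradient H\"older regularity for degenerate parabolic systems, \emph{Nonlinear Anal.} {\bf 225} (2022), Paper No. 113119.

\bibitem{DiB93} E. DiBenedetto, \emph{Degenerate parabolic equations}, Springer, New York, 1993.

\bibitem{DF84} E. DiBenedetto and A. Friedman, Regularity of solutions of nonlinear degenerate parabolic systems, \emph{J. Reine Angew. Math.} {\bf 349} (1984), 83--128.

\bibitem{DF85} E. DiBenedetto and A. Friedman, H\"older estimates for nonlinear degenerate parabolic systems, \emph{J. Reine Angew. Math.} {\bf 357} (1985), 1--22.

\bibitem{DSS19} L. Diening, T. Scharle and S. Schwarzacher, Regularity for parabolic systems of Uhlenbeck type with Orlicz growth, \emph{J. Math. Anal. Appl.} {\bf 472} (2019), 46--60.

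\bibitem{DSV09} L. Diening, B. Stroffolini and A. Verde, Everywhere regularity of functionals with $\phi$-growth, \emph{Manuscripta Math.} {\bf 129} (2009), 449--481.

\bibitem{DM11} F. Duzaar and G. Mingione, Gradient estimates via non-linear potentials, \emph{Amer. J. Math.} {\bf 133} (2011), 1093--1149.

\bibitem{GM86} M. Giaquinta and G. Modica, Remarks on the regularity of the minimizers of certain degenerate functionals, \emph{Manuscripta Math.} {\bf 57} (1986), 55--99.

\bibitem{KM12} T. Kuusi and G. Mingione, Potential estimates and gradient boundedness for nonlinear parabolic systems, \emph{Rev. Mat. Iberoam.} {\bf 28} (2012), 535--576.

\bibitem{Lie96} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, River Edge, NJ, 1996.

\bibitem{Lie06} G. M. Lieberman, H\"older regularity for the gradients of solutions of degenerate parabolic systems, \emph{Ukr. Mat. Visn.} {\bf 3} (2006), 352--373.

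\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{Mos64} J. Moser, A Harnack inequality for parabolic differential equations, \emph{Comm. Pure Appl. Math.} {\bf 17} (1964), 101--134; correction, ibid. {\bf 20} (1967), 231--236.

\bibitem{Nas58} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} {\bf 80} (1958), 931--954.

\bibitem{Ok26} J. Ok, Regularity of elliptic systems with Uhlenbeck structure, preprint (2026), arXiv:2611.08635.

\bibitem{OSS24} J. Ok, G. Scilla and B. Stroffolini, Regularity theory for parabolic systems with Uhlenbeck structure, \emph{J. Math. Pures Appl.} {\bf 182} (2024), 116--163; arXiv:2302.05649.

\bibitem{Tol83} P. Tolksdorf, Everywhere-regularity for some quasilinear systems with a lack of ellipticity, \emph{Ann. Mat. Pura Appl.} (4) {\bf 134} (1983), 241--266.

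\bibitem{Tru68} N. S. Trudinger, Pointwise estimates and quasilinear parabolic equations, \emph{Comm. Pure Appl. Math.} {\bf 21} (1968), 205--226.

\bibitem{Uhl77} K. Uhlenbeck, Regularity for a class of non-linear elliptic systems, \emph{Acta Math.} {\bf 138} (1977), 219--240.

\end{thebibliography}

\end{document}
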